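\documentclass[journal, a4paper, onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\bTheta}{\mathbf{\Theta}}
\newcommand{\bLambda}{\mathbf{\Lambda}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\uD}{\underline{\bD}}
\newcommand{\uK}{\underline{\bK}}
\newcommand{\uP}{\underline{\bP}}
\newcommand{\uTheta}{\underline{\bTheta}}
\newcommand{\uLambda}{\underline{\bLambda}}

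\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Sum-Rate Theorem for Vector Gaussian Multiple Descriptions on a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the formula of Xu, Chen, and Wang for the minimum sum rate of vector Gaussian multiple description coding under tree-structured covariance distortion constraints. The idea is to fix the slope of the sum-rate function instead of the distortions. Achievability then reduces to setting one gradient to zero, and neither the Karush-Kuhn-Tucker conditions nor an enhancement argument is needed.
\end{abstract}

\section{Introduction}

A multiple description code represents a source by $M$ messages, from various subsets of which the source must be recovered to prescribed accuracies. The basic coding scheme is due to El Gamal and Cover \cite{EGC82} for $M=2$ and to Venkataramani, Kramer, and Goyal \cite{VKG03} for general $M$. Ozarow \cite{O80} showed that it is optimal for two descriptions of a scalar Gaussian source. With individual and central receivers, Wang and Viswanath \cite{WV07} found the minimum sum rate for vector Gaussian sources, and Chen \cite{C09} found the entire rate region for scalar ones by a saddle-point argument (see also \cite{ZKO10}). Xu, Chen, and Wang \cite{XCW17} determined the minimum sum rate for vector Gaussian sources whenever any two of the constrained subsets are nested or disjoint. Their theorem is the subject of this paper.

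The proof in \cite{XCW17}, which is the only one known to us, does most of its work on the achievability side. It starts from a maximizer of the lower bound. The semidefinite order constraints may be active there, so the Karush-Kuhn-Tucker (KKT) conditions contain multipliers, and these are absorbed into modified distortion constraints by the enhancement technique of \cite{WSS06}. One must then check that the enhancement preserves the bound, that the resulting matrices are the covariances of a test channel (for which several matrix results of \cite{WV07} are used), and that this channel has the conditional independence properties required by the converse.

All of these steps can be avoided. The minimum sum rate is convex in the distortions, so it is determined by its supporting hyperplanes. For a given slope we write down a test channel whose inverse noise covariance is visibly positive definite, and we bound its rate plus weighted distortion by an explicit function $\Psi$ of some free parameters. This function has a minimizer in an open set. The vanishing of its gradient produces a point of the lower bound at which the order constraints hold automatically, and the data processing inequality completes the comparison. No individual distortion is ever computed. The one substantial result that we quote is the El Gamal-Cover coding theorem, which \cite{XCW17} quotes in the same form.

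Some ingredients have a history of their own. Parametrization by the slope is classical in rate-distortion theory \cite{Blahut72}. Matrices of the form $\bP^{-1}-(\bP+\bLambda)^{-1}$, which appear in our gradient, also appear in the minimax duality of Gaussian broadcast and interference channels \cite{Yu06,CY13}. Our converse keeps the idea of \cite{O80,XCW17}, namely one Gaussian auxiliary source for each internal node. It is shorter because a single form of the worst additive noise inequality \cite{Ihara78,DC01}, proved below by the familiar linear estimation argument, covers all nodes and all boundary cases at once.

Section \ref{sec:formulation} sets up the problem and states the theorem. Section \ref{sec:proof} proves it, with two short lemmas verified in the appendices. Section \ref{sec:conclusion} contains closing comments.

\section{Problem Formulation and Main Result}\label{sec:formulation}

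Let $X(1),X(2),\cdots$ be independent $m$-dimensional random vectors with distribution $\mathcal{N}(0,\bSigma_X)$, where $\bSigma_X\succ\bzero$. Let $\mathcal{T}$ be a family of nonempty subsets of $\{1,\cdots,M\}$, any two of which are nested or disjoint, and let $\uD=(\bD_v)_{v\in\mathcal{T}}$ satisfy $\bzero\prec\bD_v\preceq\bSigma_X$. Logarithms are natural.

\begin{definition}
A code of length $n$ consists of messages $C_j\in\mathcal{C}_j$, $j=1,\cdots,M$, which are functions of $X^n$ with values in finite sets, and reconstructions $\hat{X}_v^n$, $v\in\mathcal{T}$, which are functions of $C_v=(C_j)_{j\in v}$. The minimum sum rate $R_G(\uD)$ is the infimum of $\frac1n\sum_j\log|\mathcal{C}_j|$ over all codes, of any length, such that
\begin{align}
\frac1n\sum_{t=1}^n\mathbb{E}\big[(X(t)-\hat{X}_v(t))(X(t)-\hat{X}_v(t))^T\big]\preceq\bD_v,\quad v\in\mathcal{T}.\label{eq:dist}
\end{align}
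\end{definition}

A constraint with $\bD_v=\bSigma_X$ is met by $\hat{X}_v^n=0$. We may therefore assume that $\mathcal{T}$ contains the \emph{root} $o=\{1,\cdots,M\}$ and all the \emph{leaves} $\{j\}$, which we write as $j$. The nodes that are not leaves are called \emph{internal}. Each $v\neq o$ has a \emph{parent} $v^-$, the smallest member of $\mathcal{T}$ that strictly contains it, and each internal node is partitioned by its children. Sums and products over $v$ run through $\mathcal{T}$, and those over $j$ through the leaves. For any numbers $a_v$ and $b_v$, regrouping terms gives
\begin{align}
\sum_v(a_v-b_v)=\sum_ja_j-b_o+\sum_{v\text{ internal}}\Big(a_v-\sum_{c:\,c^-=v}b_c\Big).\label{eq:tele}
\end{align}

Call a family $\uTheta=(\bTheta_v)_{v\in\mathcal{T}}$ of symmetric matrices \emph{feasible} if, with the convention $\bTheta_{o^-}=\bzero$,
\begin{align*}
\bTheta_{v^-}\preceq\bTheta_v\ \text{ for every node }v,\qquad\bTheta_j=\bSigma_X\ \text{ for every leaf }j.
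\end{align*}
Put $g(\bD,\bTheta)=\log|\bD\bSigma_X^{-1}(\bSigma_X-\bTheta)+\bTheta|$ and
\begin{align}
R_G^*(\uD)=\max_{\uTheta\text{ feasible}}\ \frac12\sum_v\big(g(\bD_v,\bTheta_v)-g(\bD_v,\bTheta_{v^-})\big).\label{eq:Rstar}
\end{align}

\begin{theorem}[Xu, Chen, and Wang]\label{thm:main}
$R_G(\uD)=R_G^*(\uD)$.
\end{theorem}

By \eqref{eq:tele}, the sum in \eqref{eq:Rstar} equals
\begin{align*}
M\log|\bSigma_X|-\log|\bD_o|+\sum_{v\text{ internal}}\Big(g(\bD_v,\bTheta_v)-\sum_{c:\,c^-=v}g(\bD_c,\bTheta_v)\Big).
\end{align*}
For a perfect binary tree, which has $M-1$ internal nodes, Theorem \ref{thm:main} is thus exactly \cite[Theorem 2]{XCW17}. Other trees are handled there by adding dummy descriptions; the proof below applies to them directly.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Replace $X$ by $\bSigma_X^{-1/2}X$, and multiply each $\bD_v$ and $\bTheta_v$ on both sides by $\bSigma_X^{-1/2}$. This leaves $R_G$ unchanged and shifts $g$ by a constant, which cancels in \eqref{eq:Rstar}. Hence we may take $\bSigma_X=\bI$, so that
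\begin{align}
g(\bD,\bTheta)=\log|\bI-(\bI-\bD)(\bI-\bTheta)|.\label{eq:g}
\end{align}
For $\bzero\prec\bD\preceq\bI$ and $\bzero\preceq\bTheta\preceq\bI$, the eigenvalues of $(\bI-\bD)(\bI-\bTheta)$ lie in $[0,1)$, so $g$ is finite and continuous. Since the feasible set is compact, the maximum in \eqref{eq:Rstar} is attained and is continuous in $\uD$.

\subsection{The Converse Part}

Fix a code satisfying \eqref{eq:dist} and a feasible $\uTheta$. For $\bzero\preceq\bTheta\preceq\bI$, realize the source as $X(t)=Y(t)+Z(t)$, where the vectors $Y(t)\sim\mathcal{N}(0,\bI-\bTheta)$ and $Z(t)\sim\mathcal{N}(0,\bTheta)$ are all independent, and let $\phi_v(\bTheta)=H(C_v|Y^n)$. Then $\phi_j(\bI)=H(C_j)$ and $\phi_o(\bzero)=0$. At an internal node, $\phi_v(\bTheta)\leq\sum_{c:\,c^-=v}\phi_c(\bTheta)$ by the subadditivity of entropy. So \eqref{eq:tele} gives
\begin{align}
\sum_j\log|\mathcal{C}_j|\geq\sum_jH(C_j)\geq\sum_v\big(\phi_v(\bTheta_v)-\phi_v(\bTheta_{v^-})\big).\label{eq:ozarow}
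\end{align}
We show that each term on the right is at least $n/2$ times the corresponding term of the sum in \eqref{eq:Rstar}.

Fix $v$, and let $\bG_1=(\bI-\bTheta_v)^{1/2}$, $\bG_2=(\bTheta_v-\bTheta_{v^-})^{1/2}$, and $\bG=(\bG_1,\bG_2)$, so that $\bG\bG^T=\bI-\bTheta_{v^-}$. Realize the source as
\begin{align*}
X(t)=\bG_1W_1(t)+\bG_2W_2(t)+Z(t),
\end{align*}
where $W_1(t),W_2(t)\sim\mathcal{N}(0,\bI)$ and $Z(t)\sim\mathcal{N}(0,\bTheta_{v^-})$ are all independent, and stack $W_1$ and $W_2$ into $W$. The conditional distribution of $X$ given $W_1$ depends only on $\bG_1W_1$, and that given $W$ only on $\bG W$. Hence
\begin{align}
\phi_v(\bTheta_v)-\phi_v(\bTheta_{v^-})=I(W_2^n;C_v|W_1^n)=\frac{nm}{2}\log(2\pi e)-h(W_2^n|W_1^n,C_v).\label{eq:edge}
\end{align}
Consider the estimation error
\begin{align*}
V(t)=W(t)-\bG^T\hat{X}_v(t)=\big(W(t)-\bG^TX(t)\big)+\bG^T\big(X(t)-\hat{X}_v(t)\big).
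\end{align*}
The first summand is independent of $X^n$ and has covariance $\bI-\bG^T\bG$, while the second is a function of $X^n$. By \eqref{eq:dist},
\begin{align*}
\frac1n\sum_{t=1}^n\mathbb{E}[V(t)V(t)^T]\preceq\bGamma\triangleq\bI-\bG^T(\bI-\bD_v)\bG,
\end{align*}
and $\bGamma\succ\bzero$ because $\|\bG\|\leq1$ and $\|\bI-\bD_v\|<1$. Partition $V$ and $\bGamma$ in the same way as $W$. The vector $V_2(t)-\bGamma_{21}\bGamma_{11}^{-1}V_1(t)$ differs from $W_2(t)$ by a function of $(W_1^n,C_v)$. Its time-averaged second moment matrix is at most $\bGamma_{22}-\bGamma_{21}\bGamma_{11}^{-1}\bGamma_{12}$, which has determinant $|\bGamma|/|\bGamma_{11}|$. The Gaussian maximum entropy bound and the concavity of $\log|\cdot|$ therefore show that \eqref{eq:edge} is at least
\begin{align*}
\frac n2\log\frac{|\bGamma_{11}|}{|\bGamma|}
=\frac n2\log\frac{|\bI-(\bI-\bD_v)\bG_1\bG_1^T|}{|\bI-(\bI-\bD_v)\bG\bG^T|}
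=\frac n2\big(g(\bD_v,\bTheta_v)-g(\bD_v,\bTheta_{v^-})\big),
\end{align*}
where we used $|\bI+\bA\bB|=|\bI+\bB\bA|$. Substituting into \eqref{eq:ozarow} proves $R_G(\uD)\geq R_G^*(\uD)$.

\subsection{The Achievability Part}

We use the El Gamal-Cover theorem for $M$ descriptions \cite{EGC82,VKG03} in its standard Gaussian form (see \cite[Section IV]{WV07}). Let $N=(N_1,\cdots,N_M)\sim\mathcal{N}(0,\bJ^{-1})$ be independent of $X$, where $\bJ\succ\bzero$ is of size $Mm\times Mm$, and let $U_j=X+N_j$. Write $N_v$ and $U_v$ for the subvectors indexed by $j\in v$. The theorem states that if $\cov(X|U_v)\preceq\bD_v$ for all $v\in\mathcal{T}$, then $R_G(\uD)\leq\sum_jh(U_j)-h(U_1,\cdots,U_M|X)$, that is,
\begin{align}
2R_G(\uD)\leq\sum_j\log|\bI+\cov(N_j)|+\log|\bJ|.\label{eq:egc}
\end{align}

It is convenient to describe a distortion by the equivalent additive noise. If $X$ is observed in independent Gaussian noise of covariance $\bK\succ\bzero$, its conditional covariance is
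\begin{align*}
\delta(\bK)=\bI-(\bI+\bK)^{-1}.
\end{align*}
The map $\delta$ is increasing and concave in the semidefinite order, and its range is $\{\bD:\bzero\prec\bD\prec\bI\}$. We apply $\delta$ and $\succ$ to families of matrices componentwise, and write $\langle\uLambda,\uK\rangle=\sum_v\tr(\bLambda_v\bK_v)$. For $\uK=(\bK_v)_{v\in\mathcal{T}}\succ\bzero$, define
\begin{align*}
\rho(\uK)=2R_G(\delta(\uK)),\qquad\rho^*(\uK)=2R_G^*(\delta(\uK)).
\end{align*}
By \eqref{eq:g}, we have $g(\delta(\bK),\bTheta)=\log|\bK+\bTheta|-\log|\bK+\bI|$, and so
\begin{align}
\rho^*(\uK)=\max_{\uTheta\text{ feasible}}\ \sum_v\log\frac{|\bK_v+\bTheta_v|}{|\bK_v+\bTheta_{v^-}|}.\label{eq:rhostar}
\end{align}
Our aim is to show that $\rho\leq\rho^*$.

Fix a slope $\uLambda=(\bLambda_v)_{v\in\mathcal{T}}\succ\bzero$. Given $m\times m$ matrices $\uP=(\bP_1,\cdots,\bP_M)\succ\bzero$ at the leaves, define, working towards the root,
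\begin{align}
\bQ_v=\bP_v+\bLambda_v\ \text{ for every }v,\qquad\bP_v=\sum_{c:\,c^-=v}\bQ_c\ \text{ for internal }v,\label{eq:PQ}
\end{align}
and let
\begin{align*}
\Psi(\uP)=\sum_j\tr\bP_j+\sum_v\log\frac{|\bQ_v|}{|\bP_v|}.
\end{align*}
The next two lemmas compare $\Psi$ with $\rho$ and with $\rho^*$. They are proved in Appendices \ref{app:upper} and \ref{app:lower}, respectively.

\begin{lemma}\label{lem:upper}
For every $\uP\succ\bzero$ there is a $\uK'\succ\bzero$ such that $\rho(\uK')+\langle\uLambda,\uK'\rangle\leq\Psi(\uP)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
The function $\Psi$ has a minimizer $\uP\succ\bzero$, and this minimizer satisfies $\Psi(\uP)\leq\rho^*(\uK)+\langle\uLambda,\uK\rangle$ for every $\uK\succ\bzero$.
\end{lemma}

The function $\rho$ is finite, as is seen by taking $\bJ$ in \eqref{eq:egc} to be a large multiple of the identity. Moreover, $R_G$ is nonincreasing and, by time sharing, convex.\footnote{Time sharing gives the convexity inequality for rational weights. This suffices on the open set $\bzero\prec\bD_v\prec\bI$, where $R_G$ is finite and monotone, hence locally bounded.} Since $\delta$ is increasing and concave, $\rho$ is nonincreasing and convex on the open cone $\uK\succ\bzero$. Fix a point $\uK$ of this cone, and let $-\uLambda^0$ be a subgradient of $\rho$ there:
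\begin{align*}
\rho(\uK)+\langle\uLambda^0,\uK\rangle\leq\rho(\uK')+\langle\uLambda^0,\uK'\rangle\quad\text{for all }\uK'\succ\bzero.
\end{align*}
The monotonicity of $\rho$ forces $\uLambda^0\succeq\bzero$. Let $\epsilon>0$, and use the slope $\bLambda_v=\bLambda_v^0+\epsilon\bI$. With $\uP$ from Lemma \ref{lem:lower} and the corresponding $\uK'$ from Lemma \ref{lem:upper}, we obtain
\begin{align*}
\rho(\uK)+\langle\uLambda^0,\uK\rangle\leq\rho(\uK')+\langle\uLambda,\uK'\rangle\leq\Psi(\uP)\leq\rho^*(\uK)+\langle\uLambda,\uK\rangle.
\end{align*}
Thus $\rho(\uK)\leq\rho^*(\uK)+\epsilon\sum_v\tr\bK_v$, and letting $\epsilon\downarrow0$ gives $\rho\leq\rho^*$.

For any $\uD$ with $\bzero\prec\bD_v\preceq\bI$ and any $0<s<1$, the family $s\uD$ lies in the range of $\delta$. Therefore
\begin{align*}
R_G(\uD)\leq R_G(s\uD)\leq R_G^*(s\uD).
\end{align*}
The right side tends to $R_G^*(\uD)$ as $s\uparrow1$, and Theorem \ref{thm:main} is proved.

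\emph{Remark:} Enhancement is needed in \cite{XCW17} because some of the prescribed distortion constraints may be slack in some directions, so that the distortions of an optimal scheme have to be identified first. Here the test channel of Lemma \ref{lem:upper} is not required to meet the prescribed constraints. Only its rate plus weighted distortion matters, and convexity accounts for any slack.

\section{Conclusion}\label{sec:conclusion}

The sum-rate theorem of Xu, Chen, and Wang follows from the El Gamal-Cover theorem, time sharing, and elementary entropy inequalities. The argument also gives a second description of the answer. In the normalization $\bSigma_X=\bI$, the two lemmas and the equality $\rho=\rho^*$ show that
\begin{align*}
\min_{\uK\succ\bzero}\big(\rho(\uK)+\langle\uLambda,\uK\rangle\big)=\min_{\uP\succ\bzero}\Psi(\uP)\quad\text{for every }\uLambda\succ\bzero.
\end{align*}
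Each such supporting hyperplane is therefore found by minimizing a smooth function of $M$ positive definite matrices, with no order constraints among them.

\appendices

\section{Proof of Lemma \ref{lem:upper}}\label{app:upper}

Let $\bE_v$ be the block column consisting of one $m\times m$ identity matrix for each $j\in v$. Working from the leaves to the root, define
\begin{align*}
\bA_v=\begin{cases}\bP_v,&v\text{ a leaf},\\ \diag(\bJ_c:c^-=v),&v\text{ internal},\end{cases}\qquad
\bH_v=\bP_v^{-1}\bE_v^T\bA_v,\qquad
\bJ_v=\bA_v+\bH_v^T\bLambda_v\bH_v,
\end{align*}
where the block rows and columns of $\bA_v$ and $\bJ_v$ are indexed by $j\in v$. All the matrices $\bA_v$ and $\bJ_v$ are positive definite.

We claim that $\bE_v^T\bA_v\bE_v=\bP_v$, or equivalently $\bH_v\bE_v=\bI$. This is clear at a leaf. If it holds at each child $c$ of $v$, then $\bE_c^T\bJ_c\bE_c=\bP_c+\bLambda_c=\bQ_c$, and summing over $c$ proves it at $v$. Consequently $\bH_v\bA_v^{-1}\bH_v^T=\bP_v^{-1}$, and so $|\bJ_v|=|\bA_v||\bI+\bLambda_v\bP_v^{-1}|=|\bA_v||\bQ_v|/|\bP_v|$. Iterating this gives
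\begin{align}
|\bJ_o|=\prod_j|\bP_j|\prod_v\frac{|\bQ_v|}{|\bP_v|}.\label{eq:det}
\end{align}

Take the test channel with $N\sim\mathcal{N}(0,\bJ_o^{-1})$, and put $\bK'_v=\cov(\bH_vN_v)$. At a leaf, $\bH_j=\bI$ and $\bK'_j=\cov(N_j)$. Since $\bH_v\bE_v=\bI$, we have $\bK'_v\succ\bzero$ and $\bH_vU_v=X+\bH_vN_v$, whence $\cov(X|U_v)\preceq\delta(\bK'_v)$. Unrolling the definition of $\bJ_o$ yields
\begin{align*}
N^T\bJ_oN=\sum_jN_j^T\bP_jN_j+\sum_v(\bH_vN_v)^T\bLambda_v(\bH_vN_v),
\end{align*}
and taking expectations gives
\begin{align}
Mm=\sum_j\tr(\bP_j\bK'_j)+\langle\uLambda,\uK'\rangle.\label{eq:trace}
\end{align}
Now use \eqref{eq:egc} with \eqref{eq:det}, then the inequality $\log x\leq x-1$ for the (positive) eigenvalues of $\bP_j(\bI+\bK'_j)$, and finally \eqref{eq:trace}:
\begin{align*}
\rho(\uK')&\leq\sum_j\log|\bP_j(\bI+\bK'_j)|+\sum_v\log\frac{|\bQ_v|}{|\bP_v|}\\
&\leq\sum_j\tr\big(\bP_j(\bI+\bK'_j)\big)-Mm+\sum_v\log\frac{|\bQ_v|}{|\bP_v|}\\
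&=\Psi(\uP)-\langle\uLambda,\uK'\rangle.
\end{align*}

\section{Proof of Lemma \ref{lem:lower}}\label{app:lower}

Choose $\lambda>0$ with $\bLambda_j\succeq\lambda\bI$ for all $j$. All terms of $\Psi$ are nonnegative, and those belonging to leaf $j$ show that $\Psi(\uP)\geq p+\log(1+\lambda/p)$ for every eigenvalue $p$ of $\bP_j$. This bound tends to infinity as $p\to0$ or $p\to\infty$. Hence $\Psi$ attains its minimum on the open cone $\uP\succ\bzero$.

At a minimizer, set
\begin{align*}
\bDelta_v=\bP_v^{-1}-\bQ_v^{-1}\succ\bzero,\qquad\bTheta_v=\sum_{u\in\mathcal{T}:\,u\supseteq v}\bDelta_u.
\end{align*}
By \eqref{eq:PQ}, both $\bP_v$ and $\bQ_v$ are equal to $\sum_{j\in v}\bP_j$ plus a constant matrix. Therefore
\begin{align*}
\bzero=\nabla_{\bP_j}\Psi=\bI-\sum_{v\ni j}\bDelta_v=\bI-\bTheta_j.
\end{align*}
Since also $\bTheta_v-\bTheta_{v^-}=\bDelta_v\succ\bzero$, the family $\uTheta$ is feasible.

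Let $\uK\succ\bzero$. The relative entropy of $\mathcal{N}(0,\bA)$ with respect to $\mathcal{N}(0,\bB^{-1})$ is $\frac12(\tr(\bB\bA)-\log|\bB\bA|-m)$. Adding independent $\mathcal{N}(0,\bDelta_v)$ noise turns the covariances $\bK_v+\bTheta_{v^-}$ and $\bQ_v^{-1}$ into $\bK_v+\bTheta_v$ and $\bP_v^{-1}$, respectively. The data processing inequality thus gives
\begin{align*}
\tr\big(\bP_v(\bK_v+\bTheta_v)\big)-\log|\bP_v(\bK_v+\bTheta_v)|\leq\tr\big(\bQ_v(\bK_v+\bTheta_{v^-})\big)-\log|\bQ_v(\bK_v+\bTheta_{v^-})|.
\end{align*}
As $\bQ_v-\bP_v=\bLambda_v$, this is the same as
\begin{align*}
\tr(\bP_v\bTheta_v)-\tr(\bQ_v\bTheta_{v^-})+\log\frac{|\bQ_v|}{|\bP_v|}\leq\log\frac{|\bK_v+\bTheta_v|}{|\bK_v+\bTheta_{v^-}|}+\tr(\bLambda_v\bK_v).
\end{align*}
Sum over $v$. By \eqref{eq:tele} and \eqref{eq:PQ}, the traces on the left add up to $\sum_j\tr\bP_j$, so the left side becomes $\Psi(\uP)$. By \eqref{eq:rhostar}, the right side is at most $\rho^*(\uK)+\langle\uLambda,\uK\rangle$, as required.

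\end{document}
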